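\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\mathsf{Id}}
\newcommand{\ida}{\mathtt{A}}
\newcommand{\ide}{\mathtt{E}}
\newcommand{\lL}{\mathfrak{L}}
\newcommand{\lEq}{\mathfrak{Eq}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\wc}{\mathbf{c}}
\newcommand{\ws}{\mathbf{s}}
\newcommand{\wu}{\mathbf{u}}
\newcommand{\wv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\vA}{\mathbb{A}}
\newcommand{\vC}{\mathbb{C}}
\newcommand{\vCom}{\mathbb{COM}}
\newcommand{\vE}{\mathbb{E}}
\newcommand{\vO}{\mathbb{O}}
\newcommand{\vU}{\mathbb{U}}
\newcommand{\vV}{\mathbb{V}}
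\newcommand{\Tuma}{T\r{u}ma}

\begin{document}
\title[Finitely universal varieties of monoids]
{A short proof that varieties of monoids can be finitely universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a variety \textit{finitely universal} when every finite lattice embeds in
its subvariety lattice. Gusev and Lee found the first such varieties of monoids
by realizing the duals of finite lattices of equivalence relations as intervals,
both of overcommutative and of aperiodic varieties. This note obtains exactly
their intervals by one short argument, which uses no previous description of
subvarieties and no enumeration of identities. Their finitely generated example
is replaced by an explicit monoid of order twelve.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finitely universal varieties}

Write $\lL(\vV)$ for the lattice of subvarieties of a variety~$\vV$. In the
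terminology of Shevrin et al.~\cite{SVV09}, $\vV$ is \textit{finitely universal}
when every finite lattice embeds in $\lL(\vV)$. For semigroups, examples go back
to Burris and Nelson~\cite{BN71}. Monoids are harder to handle, since
substituting~$1$ erases variables and so gives an identity many more
consequences. Jackson and Lee \cite[Question~6.3]{JL18} asked whether the variety
of all monoids is finitely universal. Gusev~\cite{Gus18} asked whether every
finite lattice even embeds in the lattice of \textit{overcommutative} varieties,
those containing the variety~$\vCom$ of commutative monoids.

Gusev and Lee~\cite{GL20} answered both questions affirmatively, and they also
gave aperiodic and finitely generated examples; see the survey
\cite[Section~4]{GLV22}. Later Gusev~\cite{Gus22} showed that the six-element
Brandt monoid~$B_2^1$ generates a finitely universal variety. That proof is
considerably more technical, as it works with words in which many variables are
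repeated.

\subsection{Main results and organization}

From now on, all varieties are varieties of monoids. Let~$\vO$ be the variety
defined by
\begin{equation}\label{id: O}\tag{$0$}
xyt_1xt_2y \approx yxt_1xt_2y, \quad xt_1xyt_2y \approx xt_1yxt_2y, \quad
xt_1yt_2xy \approx xt_1yt_2yx,
\end{equation}
and for $m\geq2$, let~$\vE_m$ be its subvariety defined by
\begin{equation}\tag{$\ide_m$}
x^{m+1} \approx x^m, \quad x^mt \approx tx^m.
\end{equation}
The three theorems of~\cite{GL20} are reproved here in full. The first two state
that the lattice of equivalence relations on an $n$-element set is
anti-isomorphic to a specified subinterval of $[\vCom,\vO]$ when $n\geq3$, and
of $\lL(\vE_3)$ when $n\geq2$. Together they form Theorem~\ref{T: main} below.
The third states that each~$\vE_m$ lies in a finitely generated variety; it is
sharpened in Theorem~\ref{T: FG}.

In~\cite{GL20} the two families of intervals are treated separately. Both proofs
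quote Lee's description~\cite{Lee13} of the subvarieties of~$\vO$, and both
obtain isoterms from a lemma of Jackson~\cite{Jac05} and computations in factor
monoids. The overcommutative case then goes through nine types of identities,
six of which are decomposed by hand into two or three shorter ones. The third
theorem rests on a join decomposition of~$\vE_m$ and on Trahtman's
work~\cite{Tra99} on locally testable semigroups.

The simplification is that no identity has to be decomposed. Once its sides are
chosen suitably, each identity that matters is a single \textit{inflation} of one
of the identities defining the interval, and an inflation is equivalent to the
identity it comes from. One lemma on inflations serves both families. The only
results quoted are Birkhoff's completeness theorem and the theorem of Pudl\'ak
and \Tuma. The latter is used just to pass from lattices of equivalence relations
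to arbitrary finite lattices, and it cannot be avoided (Remark~\ref{R: PT}).

The intervals, the mapping~$\Phi$ that parametrizes them, and the proof of its
injectivity by following a deduction are due to Gusev and Lee. The reduction to
rigid identities is Lee's idea \cite[Lemma~8 and Remark~11]{Lee13}; the form
needed here is proved directly in Section~\ref{sec: prelim}. The intervals are
treated in Section~\ref{sec: intervals} and finite generation in
Section~\ref{sec: FG}. Section~\ref{sec: problems} records a question.

\section{Preliminaries}\label{sec: prelim}

\subsection{Words, identities, and deduction}

Words are elements of the free monoid over a countably infinite set of variables,
and~$1$ is the empty word. To \textit{erase} a variable is to substitute~$1$ for
it. A variable is \textit{simple} in a word if it occurs there exactly once, and
\textit{multiple} if it occurs more than once. A word~$\ww$ is an
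\textit{isoterm} for~$\vV$ if~$\vV$ satisfies $\ww\approx\ww'$ only when
$\ww'=\ww$. An identity $\ws\approx\ws'$ \textit{converts}~$\ww$ into~$\ww'$ if
$\{\ww,\ww'\}=\{\wa\varphi(\ws)\wb,\wa\varphi(\ws')\wb\}$ for some words
$\wa,\wb$ and some substitution~$\varphi$.

\begin{theorem}[Birkhoff; see {\cite[Theorem~II.14.19]{BS81}}]\label{T: deduction}
An identity $\wu\approx\wv$ holds in the variety defined by~$\Sigma$ exactly when
there is a sequence $\wu=\ww_0,\ldots,\ww_\ell=\wv$ of distinct words, each
converted into the next by a member of~$\Sigma$.
\end{theorem}

Let $\lEq(\sW)$ be the lattice of equivalence relations on a set~$\sW$.

\begin{theorem}[Pudl\'ak and \Tuma~\cite{PT80}]\label{T: PT}
Every finite lattice embeds in $\lEq(\sW)$ for all sufficiently large finite
sets~$\sW$.
\end{theorem}

If~$\sW$ is a set of words and $\pi\in\lEq(\sW)$, then $\Id(\pi)$ is the set of
identities $\ws\approx\ws'$ with $(\ws,\ws')\in\pi$, and $\Id(\sW)$ is the set of
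all identities with both sides in~$\sW$. Write $\vV\{\Sigma\}$ for the subvariety
that~$\Sigma$ defines within~$\vV$.

\subsection{Rigid words and identities}

A \textit{rigid word} has the form
\[ x^{e_0}t_1x^{e_1}t_2x^{e_2}\cdots t_rx^{e_r}, \]
where $x,t_1,\ldots,t_r$ are distinct variables and $r,e_0,\ldots,e_r\geq0$. Its
\textit{degree} is $e_0+\cdots+e_r$, and its \textit{blocks} are those factors
$x^{e_i}$ that are nonempty. An identity is \textit{rigid} if its sides are rigid
words that differ at most in the exponents. An example is
\begin{equation}\tag{$\ida_n$}
x^nt_1t_2\cdots t_n\approx t_1xt_2x\cdots t_nx.
\end{equation}

\begin{lemma}\label{L: collect}
Let $\ww=x^{e_0}t_1x^{e_1}\cdots t_rx^{e_r}$ be a rigid word of degree~$d$.
\begin{enumerate}[\rm(i)]
\item If $d\geq n$, then~$\ida_n$ implies $\ww\approx x^dt_1\cdots t_r$.
\item If~$x^m$ is a factor of~$\ww$, then~$\ide_m$ implies
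$\ww\approx x^mt_1\cdots t_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The identity~$\ida_n$ moves the last~$n$ occurrences of~$x$ to the front of
the word. Repeat until all occurrences are there.

(ii) Carry~$x^m$ to each other occurrence of~$x$ in turn and absorb that
occurrence. Then carry~$x^m$ to the front.
\end{proof}

\begin{lemma}\label{L: rigid}
Suppose that~$xy$ is an isoterm for a variety~$\vV$. If a subvariety~$\vV'$
of~$\vO$ satisfies all rigid identities of~$\vV$, then $\vV'\subseteq\vV$.
\end{lemma}

\begin{proof}
Let $\wu\approx\wv$ hold in~$\vV$. The words~$1$ and~$x$, being factors of~$xy$,
are also isoterms. Erasing all but one or two variables therefore shows
that~$\wu$ and~$\wv$ have the same multiple variables $x_1,\ldots,x_k$, and the
same simple variables $t_1,\ldots,t_r$ in the same order.

The identities~\eqref{id: O} interchange any two adjacent multiple variables: they
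cover the cases where further occurrences of the two lie both to the right, on
opposite sides, or both to the left. So, with $t_0=1$, the variety~$\vV'$
satisfies
\[
\wu\approx\prod_{i=0}^r\big(t_ix_1^{e_{i1}}\cdots x_k^{e_{ik}}\big)
\quad\text{and}\quad
\wv\approx\prod_{i=0}^r\big(t_ix_1^{f_{i1}}\cdots x_k^{f_{ik}}\big),
\]
where the exponents count occurrences between consecutive simple variables.
Erasing all multiple variables except~$x_j$ from $\wu\approx\wv$ leaves the rigid
identity
\[ \prod_{i=0}^r\big(t_ix_j^{e_{ij}}\big)\approx\prod_{i=0}^r\big(t_ix_j^{f_{ij}}\big), \]
which holds in~$\vV'$ by hypothesis. It changes the exponents of~$x_j$
from~$e_{ij}$ to~$f_{ij}$ whatever the exponents of the other variables are: for
$i\geq1$, substitute for~$t_i$ the whole factor between $x_j^{e_{i-1,j}}$ and
$x_j^{e_{ij}}$. Doing this for $j=1,\ldots,k$ shows that $\wu\approx\wv$ holds
in~$\vV'$.
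\end{proof}

\section{Overcommutative and aperiodic varieties}\label{sec: intervals}

Put $\vA_n=\vO\{\ida_n\}$ and $\vC_n=\vE_3\{\ida_{2n}\}$, and consider the
$n$-element sets
\begin{align*}
\sB_n&=\{x^pt_1x^q \mid p,q\geq0,\ p+q=n-1\},\\
\sD_n&=\{x^{e_0}t_1x^{e_1}\cdots t_{n-1}x^{e_{n-1}} \mid
\text{one $e_i$ is $1$ and the others are $2$}\}.
\end{align*}

\begin{theorem}[Gusev and Lee {\cite[Theorems~3.1 and~4.1]{GL20}}]\label{T: main}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $n\geq3$, then the subinterval $[\vA_n\{\Id(\sB_n)\},\vA_n]$ of
$[\vCom,\vO]$ is anti-isomorphic to $\lEq(\sB_n)$.
\item If $n\geq2$, then the subinterval $[\vC_n\{\Id(\sD_n)\},\vC_n]$ of
$\lL(\vE_3)$ is anti-isomorphic to $\lEq(\sD_n)$.
\end{enumerate}
Hence every finite lattice embeds in $[\vCom,\vO]$ and in $\lL(\vE_3)$, so
that~$\vO$ and~$\vE_3$ are finitely universal.
\end{theorem}

The identities in~(i) hold in all commutative monoids, so that interval does lie
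in $[\vCom,\vO]$. The last assertion follows from (i), (ii), and
Theorem~\ref{T: PT} applied to the dual of the given lattice.

To prove (i) and (ii) together, let
\[
(\vU,\sW,N)=\begin{cases}
(\vA_n,\sB_n,n-1)&\text{in case (i)},\\
(\vC_n,\sD_n,2n-1)&\text{in case (ii)}.
\end{cases}
\]
Then $N\geq2$, the words in~$\sW$ have degree~$N$, and~$\vU$ is defined
by~\eqref{id: O} and~$\ida_{N+1}$, together with~$\ide_3$ in case~(ii). Call a
rigid word \textit{light} if its degree is at most~$N$ and, in case~(ii), it has
no factor~$x^3$. All words in~$\sW$ are light.

An \textit{inflation} of an identity $\ws\approx\ws'$ from $\Id(\sW)$ is a rigid
identity
\[ \wa\varphi(\ws)\wb\approx\wa\varphi(\ws')\wb \]
such that $\varphi(x)=x$, every $\varphi(t_i)$ is nonempty, and~$x$ occurs in
none of $\wa$, $\wb$, $\varphi(t_i)$. Its sides have the same blocks as~$\ws$
and~$\ws'$, so they are light and of degree~$N$. \textit{An inflation is
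equivalent to the identity it inflates}: to recover the latter, erase the
variables of~$\wa$ and~$\wb$ and all but one variable of each $\varphi(t_i)$.

\begin{lemma}\label{L: step}
Let $\ws\approx\ws'$ be one of the identities defining $\vU\{\Id(\sW)\}$, read in
either direction. Suppose that $\ww=\wa\varphi(\ws)\wb$ is light and differs from
$\ww'=\wa\varphi(\ws')\wb$. Then $\ws\approx\ws'$ is not one of the identities
defining~$\vU$, and $\ww\approx\ww'$ is an inflation of it. In particular, $\ww'$
is light.
\end{lemma}

\begin{proof}
Only~$x$ can be repeated in~$\ww$. So~$\varphi$ sends a variable that occurs
$k\geq2$ times in~$\ws$ to a power~$x^j$ with $jk\leq N$.

For the identities~\eqref{id: O}, this makes $\varphi(x)$ and $\varphi(y)$
commute. For~$\ida_{N+1}$ it forces $\varphi(x)=1$, and so does the absence
of~$x^3$ from~$\ww$ for~$\ide_3$. Each time $\ww=\ww'$, contrary to assumption.

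Thus $\ws,\ws'\in\sW$. Here $k=N$, and $\varphi(x)\neq1$ because $\ww\neq\ww'$.
Hence $\varphi(x)=x$, and the~$N$ occurrences of~$x$ in~$\ws$ account for all
those in~$\ww$. Finally, $\varphi(t_i)=1$ would give $\ww=\ww'$ in case~(i), and
would join two blocks of~$\ws$ into a factor containing~$x^3$ in case~(ii).
\end{proof}

By Theorem~\ref{T: deduction} and Lemma~\ref{L: step}, every deduction in
$\vU\{\Id(\sW)\}$ that starts from a light word is a chain of inflations. In
particular, the light word $t_1t_2$ of degree~$0$ is an isoterm for this variety,
and so for every variety containing it.

Consider the mappings
\begin{align*}
\Phi&\colon\lEq(\sW)\to[\vU\{\Id(\sW)\},\vU], &
\Phi(\pi)&=\vU\{\Id(\pi)\},\\
\Psi&\colon[\vU\{\Id(\sW)\},\vU]\to\lEq(\sW), &
\Psi(\vV)&=\{(\ws,\ws')\in\sW^2\mid\ws\approx\ws'\text{ holds in }\vV\}.
\end{align*}
Both reverse inclusions. To prove Theorem~\ref{T: main}, it remains to show that
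they are mutually inverse.

\subsection*{The mapping $\Psi\Phi$ is the identity}

Clearly $\pi\subseteq\Psi(\Phi(\pi))$. Conversely, let $\wu\in\sW$ and let
$\wu\approx\wv$ hold in $\Phi(\pi)$. By Lemma~\ref{L: step}, $\wu$ is joined
to~$\wv$ by inflations of identities from $\Id(\pi)$. An inflation with a side
in~$\sW$ has no variable to spare, so $\wa=\wb=1$ and $\varphi(t_i)=t_i$ for
all~$i$. Hence each link of the chain itself belongs to $\Id(\pi)$, and
$(\wu,\wv)\in\pi$.

\subsection*{The mapping $\Phi\Psi$ is the identity}

Let~$\vV$ lie in the interval, and put $\pi=\Psi(\vV)$ and $\vV'=\Phi(\pi)$. Then
$\vV\subseteq\vV'$. By Lemma~\ref{L: rigid}, it is enough to show that every
nontrivial rigid identity $\wu\approx\wv$ of~$\vV$ holds in~$\vV'$.

If neither side is light, then $\wu\approx\wv$ already holds in~$\vU$ by
Lemma~\ref{L: collect}. Indeed, in case~(i) both sides have the same degree
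$d>N$, since $\vCom\subseteq\vV$, so both equal $x^dt_1\cdots t_r$ in~$\vU$. In
case~(ii) each side contains~$x^3$ or acquires it through~$\ida_{N+1}$, so both
equal $x^3t_1\cdots t_r$ in~$\vU$.

Otherwise~$\wu$ and~$\wv$ are joined by a chain of inflations, because
$\wu\approx\wv$ holds in $\vU\{\Id(\sW)\}$. It now suffices to arrange that
$\wu\approx\wv$ is a \textit{single} inflation. For then the identity it inflates
holds in~$\vV$, so belongs to $\Id(\pi)$, and therefore $\wu\approx\wv$ holds
in~$\vV'$.

In case~(ii) this is automatic. No word in~$\sD_n$ has a zero exponent, so
$\wa$, $\varphi(t_1),\ldots,\varphi(t_{n-1})$, $\wb$ are just the factors before,
between, and after the blocks. They are therefore the same all along the chain.

In case~(i), replace each of~$\wu$ and~$\wv$ by a word that equals it in~$\vV'$
and has as few blocks as possible. The new identity $\wu\approx\wv$ still holds
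in~$\vV$. By Lemma~\ref{L: step} it is rigid, and its sides have degree~$N$ and
at most two blocks. If each side has one block, then it is trivial or an
inflation of $x^Nt_1\approx t_1x^N$, read in one direction or the other. So
suppose that
\[ \wu=\wa x^p\wb x^q\wc \quad\text{with } p,q\geq1 \text{ and } \wb\neq1. \]
Take a variable~$t$ of~$\wb$ and erase everything except~$x$ and~$t$ from
$\wu\approx\wv$. The result $x^ptx^q\approx x^{p'}tx^{q'}$ belongs to $\Id(\pi)$,
up to the name of~$t$. If~$p'$ or~$q'$ were zero, then substituting~$\wb$ for~$t$
would merge the blocks of~$\wu$ in~$\vV'$, against minimality. Thus~$\wv$ has two
blocks, and every variable of~$\wb$ lies between them. By symmetry, every
variable between the blocks of~$\wv$ lies in~$\wb$. Hence
$\wv=\wa x^{p'}\wb x^{q'}\wc$, and $\wu\approx\wv$ is an inflation. This proves
Theorem~\ref{T: main}. \qed

\section{Finitely generated varieties}\label{sec: FG}

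Fix $m\geq2$ and consider partial injections of $\{0,\ldots,m-1\}$, composed from
left to right. Let~$\alpha$ send~$i$ to $i+1$ for all $i<m-1$, and
let~$\beta_{ij}$ have domain~$\{i\}$ and send~$i$ to~$j$. Since
$\alpha^{m-1}=\beta_{0,m-1}$, the maps $1,\alpha,\ldots,\alpha^{m-2}$, the
maps~$\beta_{ij}$, and the empty map form a monoid~$P_m$ of order $m^2+m$.

\begin{theorem}\label{T: FG}
For every $m\geq2$, the variety generated by~$P_m$ contains~$\vE_m$. In
particular, the twelve-element monoid~$P_3$ generates a finitely universal
variety.
\end{theorem}

\begin{proof}
The maps~$1$ and~$\alpha$ differ from each other and from all higher powers
of~$\alpha$, and $\beta_{00}\beta_{01}\neq\beta_{01}\beta_{00}$. So~$xy$ is an
isoterm for the variety generated by~$P_m$. Suppose that~$P_m$ satisfies a rigid
identity
\[ x^{e_0}t_1x^{e_1}\cdots t_rx^{e_r}\approx x^{f_0}t_1x^{f_1}\cdots t_rx^{f_r} \]
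in which all $e_i<m$. Substitute~$\alpha$ for~$x$ and $\beta_{e_{i-1},0}$
for~$t_i$. The left side then sends~$0$ to~$e_r$, and the right side does so only
if $f_i=e_i$ for all~$i$. Thus a nontrivial rigid identity of~$P_m$ has the
factor~$x^m$ on both sides, and so holds in~$\vE_m$ by
Lemma~\ref{L: collect}(ii). Now apply Lemma~\ref{L: rigid}, and then
Theorem~\ref{T: main} for $m=3$.
\end{proof}

\begin{remark}\label{R: PT}
The finite universality of~$\vE_3$ implies Theorem~\ref{T: PT} in turn. Indeed,
it embeds any finite lattice~$L$ in the lattice of fully invariant congruences on
the $\vE_3$-free monoid of countable rank. Restriction to the free monoid~$F_k$
of rank~$k$ preserves meets, and it preserves joins because~$F_k$ is a retract.
For large~$k$ it is injective on~$L$. So~$L$ embeds in $\lEq(F_k)$, and~$F_k$ is
finite by Theorem~\ref{T: FG}.
\end{remark}

\section{An open problem}\label{sec: problems}

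The argument for~$\sD_n$ depends on the difference between~$x^2$ and~$x^3$. It
therefore does not recover the later theorem of Gusev~\cite{Gus22} on the monoid
$B_2^1\cong P_2$, which satisfies $x^3\approx x^2$.

\begin{question}
Is there an equally short proof that~$B_2^1$ generates a finitely universal
variety?
\end{question}

\end{document}
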